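\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\sign}{sign}

\title{Box-intersection graphs with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
We study how small the independence number of an intersection graph of $n$ axis-parallel boxes can be if short cycles are forbidden.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item For every $d\geq 4$, we construct triangle-free intersection graphs of $n$ boxes in $\R^d$ with independence number at most $n(\log n)^{-\lfloor (d-1)/3\rfloor+o(1)}$, so with chromatic number at least $(\log n)^{\lfloor (d-1)/3\rfloor-o(1)}$. Asymptotically in $d$, this doubles the best previous exponent $\lfloor (d+3)/6\rfloor$, due to Tomon.
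\item For every $g$, we construct intersection graphs of $n$ boxes in $\R^3$ with girth at least $g$ and independence number at most $n(\log n)^{-1/2+o(1)}$.
\item We prove that every intersection graph of $n$ boxes in $\R^3$ with girth at least 5 has an independent set of size $\Omega(n(\log n)^{-6/7})$. Hence, Tomon's bound $n(\log n)^{-1+o(1)}$ for triangle-free graphs in $\R^3$ does not extend to girth 5.
\end{enumerate}
\end{abstract}

\section{Introduction}

A \emph{box} in $\R^d$ is a product of $d$ closed intervals, called its \emph{sides}. The \emph{intersection graph} of a family of boxes has the boxes as vertices, with two of them adjacent when they have a common point. In the plane, forbidding triangles in such a graph bounds its chromatic number: Asplund and Gr\"unbaum \cite{AG} showed that six colors suffice. In space it does not, as Burling \cite{Burling} found triangle-free intersection graphs of $n$ boxes in $\R^3$ that need $\Omega(\log\log n)$ colors. In the other direction, repeated halving by hyperplanes shows that $O_d((\log n)^{d-2})$ colors are enough for every triangle-free intersection graph of $n$ boxes in $\R^d$, see \cite{TomBox}.

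This paper is about the growth rate between these bounds. Our constructions have small independence number $\alpha(G)$, which is stronger than having large chromatic number, since $\chi(G)\geq n/\alpha(G)$.

\subsection{Triangle-free graphs}

Burling's lower bound was the best known in every fixed dimension until the recent work of Tomon \cite{Tom}. Answering a question of Walczak \cite{Walczak}, he constructed triangle-free intersection graphs of $n$ boxes in $\R^3$ with independence number $O(n\log\log n/\log n)$. By taking products of these boxes, he obtained independence number $n(\log n)^{-h+o(1)}$ in dimension $6h-3$ \cite[Theorems 1.1 and 1.2]{Tom}. Thus, each additional factor of $\log n$ costs six dimensions. Our main result lowers the cost to three.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer, let $d\geq 3k+1$, and let $c=3^k+3k^2+k$. For every sufficiently large $n$, some family of $n$ boxes in $\R^d$ has a triangle-free intersection graph $G$ with
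$$\alpha(G)=O_k\left(\frac{n(\log\log n)^{c}}{(\log n)^{k}}\right),\qquad\text{and hence}\qquad \chi(G)=\Omega_k\left(\frac{(\log n)^{k}}{(\log\log n)^{c}}\right).$$
\end{theorem}

The exponent of $\log n$ in dimension $d$ is therefore at least $\lfloor (d-1)/3\rfloor$. This exceeds the exponent $\lfloor (d+3)/6\rfloor$ of \cite{Tom} for every $d\geq 7$ other than $d=9$, where the two agree.

\begin{center}
\begin{tabular}{l|cccccc}
dimension & $7$ & $10$ & $13$ & $16$ & $19$ & $6h-3$\\ \hline
exponent in \cite{Tom} & $1$ & $2$ & $2$ & $3$ & $3$ & $h$\\
exponent in Theorem \ref{thm:main} & $2$ & $3$ & $4$ & $5$ & $6$ & $2h-2$
\end{tabular}
\end{center}

We also start from products of $k$ three-dimensional boxes. Each factor has one of $r=(\log n)^{1-o(1)}$ levels, so a product has one of $r^k$ \emph{shapes}. In \cite{Tom}, triangles are avoided by discarding all but at most $O(r^{\lceil k/2\rceil})$ shapes. We keep a constant proportion of the shapes and restrict the positions of the boxes instead. The positions lie in a lattice, chosen so that the three vertices of a triangle would have to be collinear. The orders that define adjacency are then chosen so that no collinear triple forms a triangle.

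Theorem \ref{thm:main} does not determine the correct exponent, for which the best upper bound remains $d-2$. It also gives nothing new for $d\leq 6$. In particular, the factor $\log\log n$ between the two bounds for triangle-free graphs in $\R^3$ is left open.

\subsection{Graphs of large girth}

In dimension three, it is natural to ask whether Tomon's bound survives if longer cycles are forbidden as well. Davies \cite{Davies} proved that intersection graphs of boxes in $\R^3$ can have arbitrarily large girth and chromatic number. His construction iterates a sparse Ramsey theorem, so the number of boxes is enormous compared to the chromatic number. We show that a power of $\log n$ is attainable.

\begin{theorem}\label{thm:girth}
For every $g\geq 4$ and every sufficiently large $n$, some family of $n$ boxes in $\R^3$ has an intersection graph $G$ of girth at least $g$ with $\alpha(G)=O_g\big(\frac{n\log\log n}{(\log n)^{1/2}}\big)$, and hence $\chi(G)=\Omega_g\big(\frac{(\log n)^{1/2}}{\log\log n}\big)$.
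\end{theorem}

Some loss in the exponent is unavoidable, already when $4$-cycles are excluded.

\begin{theorem}\label{thm:girth5}
If the intersection graph $G$ of $n\geq 2$ boxes in $\R^3$ has girth at least $5$, then $\alpha(G)=\Omega\big(\frac{n}{(\log n)^{6/7}}\big)$.
\end{theorem}

\noindent
\textbf{Organization.} Section \ref{sect:prelim} collects standard tools, and Section \ref{sect:gadget} describes the three-dimensional boxes used in both constructions. Theorems \ref{thm:main}, \ref{thm:girth} and \ref{thm:girth5} are proved in Sections \ref{sect:main}, \ref{sect:girth} and \ref{sect:girth5}, respectively.

\section{Preliminaries}\label{sect:prelim}

Logarithms are natural unless a base is shown, and $[r]=\{1,\dots,r\}$. It is enough to carry out our constructions for some numbers of boxes, by the following observation.

\begin{lemma}\label{lemma:pad}
Let $G$ be an intersection graph of $N\leq n$ boxes in $\R^d$. Then there is an intersection graph of $n$ boxes in $\R^d$ whose girth is at least that of $G$, and whose independence number is at most $2n\alpha(G)/N$.
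\end{lemma}

\begin{proof}
Place $\lceil n/N\rceil\leq 2n/N$ copies of the family far apart, and delete the surplus boxes.
\end{proof}

\begin{lemma}\label{lemma:ES}
Let $L\geq 2$. Any $L^{3^k}$ distinct points of $\R^k$ contain a sequence of $L$ distinct points along which each coordinate is constant or strictly monotone.
\end{lemma}

\begin{proof}
In a sequence of $L^3$ reals, either some value occurs $L$ times, or there are at least $L^2$ different values. In the latter case, the Erd\H{o}s--Szekeres theorem \cite{ES} gives a strictly monotone subsequence of length $L$. Apply this to the $k$ coordinates in turn.
\end{proof}

\begin{lemma}\label{lemma:gauss}
Let $0<\eta\leq 1/2$, and let $a_1,\dots,a_\ell$ be unit vectors with $|\langle a_i,a_j\rangle|\leq \eta/\ell$ for $i\neq j$. If $p$ is a standard Gaussian vector, then $(\sign\langle p,a_i\rangle)_{i\in[\ell]}$ takes each value in $\{-1,1\}^\ell$ with probability at most $2^{-\ell}e^{2\eta\ell}$.
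\end{lemma}

\begin{proof}
The covariance matrix of $(\langle p,a_i\rangle)_{i\in[\ell]}$ is the Gram matrix of the $a_i$, whose eigenvalues lie in $[1-\eta,1+\eta]$. So the density at $y\in\R^\ell$ is at most $(2\pi(1-\eta))^{-\ell/2}\exp(-\|y\|^2/(2+2\eta))$. The integral of this over an orthant is $2^{-\ell}\big(\frac{1+\eta}{1-\eta}\big)^{\ell/2}\leq 2^{-\ell}e^{2\eta\ell}$.
\end{proof}

We use the Chernoff bound in the following form: if $X$ is binomial and $t\geq 2\mathbb{E}X$, then $\mathbb{P}(X\geq t)\leq e^{-t/6}$. Finally, Section \ref{sect:girth5} needs two results about the plane.

\begin{lemma}[{\cite{AG}}]\label{lemma:AG}
Triangle-free intersection graphs of boxes in $\R^2$ are $6$-colorable.
\end{lemma}

\begin{lemma}[{\cite[Proposition 2.4]{CKS}, see also \cite{COZ}}]\label{lemma:segments}
If the bipartite intersection graph of $a$ horizontal and $b$ vertical segments in the plane contains no $K_{2,2}$, then it has at most $27(a+b)$ edges.
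\end{lemma}

\section{Boxes in dimension 3}\label{sect:gadget}

The following lemma is a variant of the realization in \cite[Section 3]{Tom}, with two changes. Distinct boxes of the same level are allowed to intersect, and each box depends on a second word $z$.

\begin{lemma}\label{lemma:gadget}
Let $\Sigma_1,\dots,\Sigma_r$ be finite linearly ordered sets, and let $\Gamma$ be a finite set. There are boxes $B(x,z,i)\subset\R^3$, for $x\in\Sigma_1\times\dots\times\Sigma_r$, $z\in\Gamma^r$ and $i\in[r]$, with the following property. For $i\leq j$, the boxes $B(x,z,i)$ and $B(y,z',j)$ intersect if and only if
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item $x_l=y_l$ for all $l\neq j$,
\item $z_l=z'_l$ for all $l>j$, and
\item $i=j$ or $x_j<y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(x)$ be the rank of $x$ in the lexicographic order. The ranks of the words that agree with $x$ in all positions $l<i$ are the integers of an interval $[a(x,i),b(x,i)]$. The first two sides of $B(x,z,i)$ form the rectangle
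$$[\pi(x),b(x,i)]\times[a(x,i),\pi(x)].$$
The rectangles of $(x,i)$ and $(y,j)$ meet exactly when $a(x,i)\leq\pi(y)\leq b(x,i)$ and $a(y,j)\leq \pi(x)\leq b(y,j)$. For $i\leq j$, this says that $x_l=y_l$ for all $l<j$.

For $0\leq i\leq r$, call the sequence $((x_l,z_l))_{i<l\leq r}$ the \emph{$i$-tail} of $(x,z)$. We assign a closed interval $K_\tau$ of positive length to every tail $\tau$, starting with $[0,1]$ for the empty tail. If $\tau$ is an $i$-tail with $i\geq 1$, its \emph{children} are the $(i-1)$-tails obtained by prepending a pair $(\xi,\zeta)\in\Sigma_i\times\Gamma$. Give the children pairwise disjoint intervals in the interior of $K_\tau$, placing children with smaller $\xi$ further to the left. Then distinct $i$-tails have disjoint intervals.

Let $\tau$ be the $i$-tail of $(x,z)$. The third side of $B(x,z,i)$ is a closed subinterval of $K_\tau$ that starts at the left endpoint of $K_\tau$, contains the intervals of the children with $\xi<x_i$, and avoids the intervals of the other children. If $i=j$, the third sides of $B(x,z,i)$ and $B(y,z',j)$ meet exactly when the two $j$-tails are equal. If $i<j$, the third side of $B(x,z,i)$ lies in the interval of the $(j-1)$-tail of $(x,z)$. So it meets the third side of $B(y,z',j)$ exactly when the $j$-tails are equal and $x_j<y_j$. Together with the first paragraph, this gives the three conditions.
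\end{proof}

The rectangles in this proof have a corner on the diagonal, which is the standard representation of max point-tolerance graphs \cite{MPT}.

\section{Triangle-free graphs in higher dimensions}\label{sect:main}

We derive Theorem \ref{thm:main} from the following parametric version.

\begin{theorem}\label{thm:param}
Fix $k\geq 1$. For every sufficiently large $r$, there is a triangle-free intersection graph $G$ of $N$ boxes in $\R^{3k+1}$ such that
$$\log N=O_k\big(r(\log r)^{3k+1}\big)\qquad\text{and}\qquad \alpha(G)=O_k\left(\frac{N(\log r)^{3^k}}{r^k}\right).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} given Theorem \ref{thm:param}]
We may assume that $d=3k+1$. Let $C\geq 1$ be such that $\log N\leq Cr(\log r)^{3k+1}$, and set $r=\lfloor \log n/(C(\log\log n)^{3k+1})\rfloor$. Then $\log r\leq\log\log n$, so $N\leq n$, and
$$\frac{\alpha(G)}{N}=O_k\left(\frac{(\log\log n)^{3^k+k(3k+1)}}{(\log n)^k}\right).$$
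Now apply Lemma \ref{lemma:pad}.
\end{proof}

We turn to Theorem \ref{thm:param}. A \emph{shape} is an element $t\in[r]^k$. We write $|t|=t_1+\dots+t_k$, and $t\vee t'$ for the coordinatewise maximum of two shapes. Suppose that a sign $\sigma_h(t)\in\{-1,1\}$ is given for every shape $t$ and every $h\in[k]$. A shape $t$ is \emph{positive} if $\sigma_h(t)=1$ for all $h$. Two distinct shapes $t,t'$ are \emph{compatible} if there is $\eps\in\{-1,1\}$ such that
\begin{equation}\label{eq:compatible}
\eps\,\sigma_h(t\vee t')=\sign(t_h-t'_h)\quad\text{whenever }t_h\neq t'_h.
\end{equation}

Our boxes will have positive shapes, and compatible pairs of shapes will supply the edges. We need the signs to behave randomly, and yet to come from linear algebra in a dimension that is only polylogarithmic in $r$.

\begin{lemma}\label{lemma:signs}
For every sufficiently large $r$, there are integers $\Delta=O_k((\log r)^{3k})$ and $K=O_k((\log r)^{3^k})$, vectors $v_t\in\{-1,1\}^\Delta$ for $t\in[r]^k$, and subspaces $T_{h,i}\subset\R^\Delta$ and vectors $p_{h,i}\in\R^\Delta$ for $(h,i)\in[k]\times[r]$, such that the following hold.
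\begin{enumerate}
\setlength{\itemsep}{0pt}
\item For every shape $t$, we have $T_{1,t_1}\cap\dots\cap T_{k,t_k}=\R v_t$, and $\langle p_{h,t_h},v_t\rangle\neq 0$ for all $h$.
\item With the signs $\sigma_h(t)=\sign\langle p_{h,t_h},v_t\rangle$, at least $2^{-k-1}r^k$ shapes are positive.
\item With the same signs, any $K$ positive shapes include a compatible pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
$$\eta=\frac{1}{k2^{k+2}},\qquad \ell=\lceil k2^{k+3}\log r\rceil,\qquad D=\lceil 6\ell^2\eta^{-2}\log r\rceil,\qquad \Delta=D^k,\qquad K=(2\ell)^{3^k}.$$
By Hoeffding's inequality, two independent uniform vectors of $\{-1,1\}^D$ have inner product exceeding $\eta D/\ell$ in absolute value with probability at most $2r^{-3}$. So we can fix $u_1,\dots,u_r\in\{-1,1\}^D$ with $|\langle u_i,u_j\rangle|\leq\eta D/\ell$ for $i\neq j$. Identify $\R^\Delta$ with $(\R^D)^{\otimes k}$, and let
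$$v_t=u_{t_1}\otimes\dots\otimes u_{t_k},\qquad T_{h,i}=(\R^D)^{\otimes(h-1)}\otimes \R u_i\otimes(\R^D)^{\otimes(k-h)}.$$
Expanding in a product basis whose $h$-th factor contains $u_{t_h}$ shows that $\bigcap_h T_{h,t_h}=\R v_t$. Also, $|\langle v_t,v_{t'}\rangle|\leq\eta\Delta/\ell$ for $t\neq t'$.

Let the $p_{h,i}$ be independent standard Gaussian vectors. Then 1.\ holds almost surely. Each shape is positive with probability $2^{-k}$, and there are $r^k$ shapes, so 2.\ holds with probability at least $2^{-k-1}$. It remains to show that 3.\ holds with probability $1-o(1)$.

Call a sequence of shapes $t^1,\dots,t^{2\ell}$ a \emph{ladder} if each coordinate is constant or strictly monotone along it, at least one coordinate increases, and at least one decreases.

\begin{claim}
A fixed ladder contains no compatible pair with probability at most $\exp(-2^{-k-1}\ell^2)$.
\end{claim}

\begin{proof}
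Let $H^+$ and $H^-$ be the sets of increasing and decreasing coordinates, and let $\kappa=|H^+|+|H^-|$. For $b\leq \ell<a$, let $m^{ab}=t^a\vee t^b$. Then $m^{ab}_h=t^a_h$ for $h\in H^+$ and $m^{ab}_h=t^b_h$ for $h\in H^-$. As both sets are non-empty, the $\ell^2$ shapes $m^{ab}$ are distinct. The shapes $t^a$ and $t^b$ are compatible if
\begin{equation}\label{eq:target}
\sigma_h(m^{ab})=1\text{ for all }h\in H^+,\qquad\text{and}\qquad \sigma_h(m^{ab})=-1\text{ for all }h\in H^-.
\end{equation}

Split the $\kappa\ell^2$ signs appearing in (\ref{eq:target}) into $\kappa\ell$ groups of size $\ell$. For $h\in H^+$ and fixed $a$, the signs $\sigma_h(m^{ab})$ form a group, which is determined by $p_{h,t^a_h}$. For $h\in H^-$ and fixed $b$, the signs $\sigma_h(m^{ab})$ form a group, which is determined by $p_{h,t^b_h}$. By strict monotonicity, different groups use different Gaussian vectors, so the groups are independent. Lemma \ref{lemma:gauss} applies to each group, with the unit vectors $v_{m^{ab}}/\sqrt{\Delta}$. Hence, every assignment of the $\kappa\ell^2$ signs has probability at most $(2^{-\kappa}e^{2\eta\kappa})^{\ell^2}$. Exactly $(2^\kappa-1)^{\ell^2}$ assignments violate (\ref{eq:target}) for all $(a,b)$, and their total probability is at most
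$$\big((1-2^{-\kappa})e^{2\eta\kappa}\big)^{\ell^2}\leq\exp\big((2\eta k-2^{-k})\ell^2\big)=\exp(-2^{-k-1}\ell^2).\qedhere$$
\end{proof}

There are at most $r^{2k\ell}$ ladders, and $\exp(-2^{-k-1}\ell^2)\leq r^{-4k\ell}$. So with probability $1-o(1)$, every ladder contains a compatible pair. Assume this, and take any $K$ positive shapes. Lemma \ref{lemma:ES} gives a sequence of $2\ell$ of them along which each coordinate is constant or strictly monotone. If it is a ladder, we are done. Otherwise, any two of its members $t,t'$ are comparable coordinatewise. Then $t\vee t'\in\{t,t'\}$ is positive, so (\ref{eq:compatible}) holds for one choice of $\eps$.
\end{proof}

\noindent
\textbf{The construction.} Fix the objects given by Lemma \ref{lemma:signs}, and let $R$ be the set of positive shapes. Let $q$ be a prime with $k\Delta r^{3k}\leq q\leq 2k\Delta r^{3k}$. We use two sets of arrays, both indexed by the \emph{positions} $(h,i)\in[k]\times[r]$:
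$$X=\big([q]^\Delta\big)^{[k]\times[r]}\qquad\text{and}\qquad Z=\F_q^{[k]\times[r]}.$$
Thus, each entry $x_{h,i}$ of $x\in X$ is an integer vector of length $\Delta$. In position $(h,i)$, order the possible entries linearly by their inner product with $p_{h,i}$, breaking ties arbitrarily.

For a shape $m\in[r]^k$, let $w_m$ be the array that has the entry $v_m$ in each of the $k$ positions $(h,m_h)$, and the zero vector elsewhere. Let $\Lambda$ be the lattice generated by the arrays $w_m$, $m\in[r]^k$. For $u\in\Lambda$, let $\psi(u)\in\F_q$ be the first coordinate of $\sum_i u_{1,i}$ modulo $q$. Then $\psi$ is additive, and $\psi(w_m)=\pm1$. Next, fix distinct non-zero elements $\gamma_{h,i}\in\F_q$, and define the linear forms
$$\omega_j(z)=\sum_{h,i}\gamma_{h,i}^j\,z_{h,i}\qquad (z\in Z,\ j=0,1,\dots,kr).$$
Divide $X\times Z$ into \emph{classes} by the equivalence relation
$$(x,z)\equiv(y,z')\quad\text{if}\quad x-y\in\Lambda\ \text{ and }\ \psi(x-y)=\omega_0(z-z').$$

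For $h\in[k]$, let $B_h$ denote the boxes given by Lemma \ref{lemma:gadget} for $\Gamma=\F_q$, where $\Sigma_i$ is $[q]^\Delta$ with the order of position $(h,i)$. Also, assign a closed interval $W(\omega)$ to every word $\omega$ over $\F_q$ of length at most $kr$, so that two intervals meet exactly when one word is a prefix of the other. Nested intervals achieve this. Writing $x_h$ and $z_h$ for the $h$-th rows of $x$ and $z$, associate with $(x,z,t)\in X\times Z\times R$ the box
$$B_1(x_1,z_1,t_1)\times\dots\times B_k(x_k,z_k,t_k)\times W\big(\omega_1(z),\dots,\omega_{|t|}(z)\big)\subset\R^{3k+1}.$$
Finally, translate each box by a vector depending only on the class of $(x,z)$, so that boxes from different classes become disjoint. Let $G$ be the resulting intersection graph on $X\times Z\times R$.

\begin{lemma}\label{lemma:adjacency}
Let $(x,z,t)$ and $(y,z',t')$ be distinct vertices of $G$, and let $m=t\vee t'$ and $\mu=\min\{|t|,|t'|\}$. The two vertices are adjacent if and only if there is an integer $\lambda$ such that
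\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(a)] $x-y=\lambda w_m$,
\item[(b)] $\zeta=z-z'$ vanishes in all positions $(h,i)$ with $i>m_h$, and satisfies $\omega_0(\zeta)=\lambda\psi(w_m)$ and $\omega_1(\zeta)=\dots=\omega_\mu(\zeta)=0$,
\item[(c)] $\sign(\lambda)\,\sigma_h(m)=\sign(t_h-t'_h)$ whenever $t_h\neq t'_h$.
\end{enumerate}
Moreover, if they are adjacent, then $t\neq t'$ and $\lambda\neq 0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:gadget} and the choice of $W$, the boxes intersect exactly when all of the following hold.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] $x-y\in\Lambda$, and $x-y$ vanishes outside the positions $(h,m_h)$.
\item[(ii)] $z-z'$ vanishes in the positions $(h,i)$ with $i>m_h$, $\omega_0(z-z')=\psi(x-y)$, and $\omega_j(z-z')=0$ for $j\in[\mu]$.
\item[(iii)] $x_{h,m_h}>y_{h,m_h}$ if $t_h>t'_h$, and $x_{h,m_h}<y_{h,m_h}$ if $t_h<t'_h$.
\end{enumerate}
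Every $u\in\Lambda$ has $u_{h,i}\in T_{h,i}$ in all positions, and its row sums $\sum_i u_{h,i}$ are the same for all $h$, because the generators have these two properties. So if $u=x-y$ satisfies (i), then the entries $u_{h,m_h}$ are all equal to one integer vector in $\bigcap_h T_{h,m_h}=\R v_m$. As $v_m\in\{-1,1\}^\Delta$, this vector is $\lambda v_m$ for an integer $\lambda$. Hence, (i) is equivalent to (a). Given (a), condition (ii) is (b). Also, $x_{h,m_h}-y_{h,m_h}=\lambda v_m$ is either zero or has non-zero inner product with $p_{h,m_h}$, and the sign of this inner product is $\sign(\lambda)\sigma_h(m)$. So (iii) is (c).

Now suppose that the vertices are adjacent and $t=t'$. Then $\mu=|m|$, so $\zeta$ is supported on $\mu$ positions and satisfies $\omega_1(\zeta)=\dots=\omega_\mu(\zeta)=0$. This is a Vandermonde system with distinct non-zero nodes, so $\zeta=0$. By (b), $q$ divides $\lambda$. But $|\lambda|<q$ by (a), so $\lambda=0$ and the vertices coincide, a contradiction. Therefore, $t\neq t'$, and (c) gives $\lambda\neq0$.
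\end{proof}

\begin{lemma}\label{lemma:trianglefree}
$G$ is triangle-free.
\end{lemma}

\begin{proof}
Suppose that the vertices $(x^a,z^a,t^a)$, $a=1,2,3$, form a triangle. By Lemma \ref{lemma:adjacency}, the three shapes are distinct, and $x^a-x^b$ is a non-zero multiple of $w_{t^a\vee t^b}$ for $a\neq b$.

For every $h$, the largest of $t^1_h,t^2_h,t^3_h$ occurs at least twice. Indeed, suppose that, say, $t^1_h>j=\max\{t^2_h,t^3_h\}$. Then $x^1-x^2$ and $x^1-x^3$ vanish in position $(h,j)$ while $x^2-x^3$ does not, which is impossible. It follows that the three shapes $t^a\vee t^b$ are equal to the same shape $m$, and that $m_h$ is the median of $t^1_h,t^2_h,t^3_h$.

Consequently, $x^1,x^2,x^3$ are distinct points on a line of direction $w_m$. Relabel the vertices so that $x^2-x^1$ and $x^3-x^2$ are positive multiples of $w_m$. By (c),
$$t^1_h\leq t^2_h\leq t^3_h\ \text{ if }\sigma_h(m)=1,\qquad\text{and}\qquad t^1_h\geq t^2_h\geq t^3_h\ \text{ if }\sigma_h(m)=-1.$$
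In both cases $t^2_h$ is the median, so $t^2=m$. Since $t^2\in R$, the shape $m$ is positive, and the first case holds for every $h$. Then $m_h=t^2_h\leq t^3_h\leq m_h$ for every $h$, so $t^3=t^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:independence}
Let $M=|X||Z|$. Then $\alpha(G)\leq KM$.
\end{lemma}

\begin{proof}
Let $I$ be an independent set, and let $I_t=\{(x,z):(x,z,t)\in I\}$ for $t\in R$.

\begin{claim}
If $t,t'\in R$ are compatible, then $|I_t\cap I_{t'}|\leq k\Delta M/q$.
\end{claim}

\begin{proof}
Let $m=t\vee t'$ and $\mu=\min\{|t|,|t'|\}$. As $t\neq t'$, we have $|m|\geq\mu+1$. Solving a Vandermonde system on $\mu+1$ of the $|m|$ positions $(h,i)$ with $i\leq m_h$, we find $\zeta\in Z$ supported on these positions such that $\omega_0(\zeta)=\psi(w_m)$ and $\omega_1(\zeta)=\dots=\omega_\mu(\zeta)=0$.

Partition $X\times Z$ into its intersections with the progressions $\{(x+\lambda w_m,z+\lambda\zeta):\lambda\in\mathbb{Z}\}$. Every part contains a point $(x,z)$ with $x-w_m\notin X$. The array $w_m$ has $k\Delta$ non-zero coordinates, each equal to $\pm1$, so there are at most $k\Delta M/q$ such points, and thus at most this many parts.

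Suppose that one part contains two points $(x,z)$ and $(y,z')$ of $I_t\cap I_{t'}$. Then $x-y=\lambda w_m$ and $z-z'=\lambda\zeta$ for some $\lambda\neq0$. Exchanging the two points if necessary, we may assume that $\sign(\lambda)$ is the sign $\eps$ from (\ref{eq:compatible}). Then $(x,z,t)$ and $(y,z',t')$ satisfy (a), (b) and (c), so $I$ contains an edge. Hence, every part contains at most one point of $I_t\cap I_{t'}$.
\end{proof}

By the claim, at most $r^{2k}k\Delta M/q$ points of $X\times Z$ belong to $I_t\cap I_{t'}$ for some compatible pair $t,t'$. Each of them lies in at most $r^k$ of the sets $I_t$, so together they contribute at most $M$ to $|I|=\sum_t|I_t|$, by the choice of $q$. Every other point lies in at most $K-1$ of the sets $I_t$, by part 3 of Lemma \ref{lemma:signs}. Therefore, $|I|\leq KM$.
\end{proof}

The graph $G$ has $N=|R|M$ vertices, where $2^{-k-1}r^k\leq|R|\leq r^k$ and $M=q^{kr(\Delta+1)}$. Since $\log q=O_k(\log r)$, we get $\log N=O_k(r(\log r)^{3k+1})$. By Lemmas \ref{lemma:trianglefree} and \ref{lemma:independence}, $G$ is triangle-free and $\alpha(G)\leq 2^{k+1}KN/r^k$. This proves Theorem \ref{thm:param}.

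\bigskip

\noindent
\textbf{Discussion.} Taking products, and bounding $\alpha(G)$ through the intersections $I_t\cap I_{t'}$, both follow \cite[Section 4]{Tom}. There, the set of shapes is required to be three-separating, meaning that any three of its members are pairwise different in some coordinate. Such a set has at most $2r^{\lceil k/2\rceil}$ elements. Indeed, a larger set has a member that agrees with a second member on the first $\lceil k/2\rceil$ coordinates, and with a third on the remaining ones. So no better choice of a separating family can raise the exponent in \cite{Tom}.

For $k=2$, the obstruction is a triple of shapes $t,t',t\vee t'$. In our graph, it is handled by the signs: if $t\vee t'$ is the shape of a box, then it is positive, and this switches off all edges between the incomparable shapes $t$ and $t'$. The arrays $z$ and the last coordinate serve only to make boxes of equal shape disjoint. The use of Vandermonde systems for this purpose is modeled on the construction of digital nets \cite{Nied}.

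\section{Graphs of large girth}\label{sect:girth}

We prove Theorem \ref{thm:girth} by sampling the boxes of Lemma \ref{lemma:gadget} at random. The independence number of the sample is controlled by the container method of Kleitman and Winston \cite{KW}, in the way it is applied to lines and circles in \cite{Tom}.

Let $r$ be large in terms of $g$, and let $s=r^g$ and $N=rs^r$. Apply Lemma \ref{lemma:gadget} with $\Sigma_i=[s]$ and $|\Gamma|=1$. This gives an intersection graph $H$ of boxes in $\R^3$ with vertex set $[s]^r\times[r]$. For $i\leq j$, distinct vertices $(x,i)$ and $(y,j)$ are adjacent exactly when $x$ and $y$ agree outside position $j$, and $i=j$ or $x_j<y_j$. We call $j$ the \emph{level} of $(y,j)$. The \emph{line} of $(y,j)$ consists of the $s$ vertices $(x,j)$ for which $x$ agrees with $y$ outside position $j$. The $N/s$ lines partition $V(H)$.

\begin{lemma}\label{lemma:supersat}
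If $T\subset V(H)$ has size $\varphi N$ with $\varphi\geq 4/r$, then $H[T]$ has a vertex of degree at least $\varphi^2rs/32$.
\end{lemma}

\begin{proof}
Let $a=\lceil\varphi r/4\rceil\leq\varphi r/2$. For every $x\in[s]^r$, discard the $a$ vertices $(x,i)\in T$ of lowest level, or all of them if there are fewer. At least $|T|/2$ vertices remain, so a line contains at least $\varphi s/2\geq2$ of them on average. By convexity, at least $(N/s)(\varphi s)^2/16$ pairs of remaining vertices share a line. If $(x,j),(y,j)$ is such a pair with $x_j<y_j$, then $(y,j)$ is adjacent to the $a$ discarded vertices $(x,i)$. Different pairs give different edges, so $H[T]$ has at least $\varphi^3rsN/64$ edges, and its average degree is at least $\varphi^2rs/32$.
\end{proof}

Let $U$ contain each vertex of $H$ independently with probability $p=1/(10s)$. Write $\nu=pN$ and $\rho=100\sqrt{(\log r)/r}$.

\begin{lemma}\label{lemma:sample}
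With probability $1-o(1)$, we have $\alpha(H[U])\leq3\rho\nu$.
\end{lemma}

\begin{proof}
Fix an ordering of $V(H)$. Given an independent set $I$, start with $S=\emptyset$ and $T=V(H)$, and repeat the following step while $|T|>\rho N$. Remove from $T$ the first vertex $v$ of maximum degree in $H[T]$. If $v\in I$, then also add $v$ to $S$ and remove its neighbors from $T$. At the end, $S\subset I\subset S\cup T$, the sets $S$ and $T$ are disjoint, and $|T|\leq\rho N$. The whole run can be recovered from the final set $S$, so we may write $T=T_S$.

Let $\varphi=|T|/N$. By Lemma \ref{lemma:supersat}, each addition to $S$ lowers $\varphi$ by at least $\varphi^2rs/(32N)$, and so raises $1/\varphi$ by at least $rs/(32N)$. Just before the last addition we have $1/\varphi<1/\rho$. Hence,
$$|S|\leq\frac{32N}{\rho rs}+1\leq\frac{64N}{\rho rs}=\frac{0.064\,\rho\nu}{\log r}=:\beta.$$

If $H[U]$ has an independent set of size more than $3\rho\nu$, then one of the possible sets $S$ satisfies $S\subset U$ and $|T_S\cap U|\geq2\rho\nu$. For fixed $S$ these two events are independent, and the second has probability at most $e^{-\rho\nu/3}$ by the Chernoff bound. Furthermore,
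$$\sum_S p^{|S|}\leq\sum_{j\leq\beta}\frac{\nu^j}{j!}\leq\left(\frac{e\nu}{\beta}\right)^\beta\leq r^\beta=e^{0.064\rho\nu}.$$
The product of these two bounds is $o(1)$, and the union bound finishes the proof.
\end{proof}

It remains to remove the short cycles. The words of two adjacent vertices differ in exactly one position, namely the larger of their levels. Call this the \emph{position} of the edge. If all edges of a cycle have position $j$, then its words agree outside position $j$, and every edge has an endpoint of level $j$. So the cycle has two vertices on the same line. The expected number of vertices of $U$ that share their line with another vertex of $U$ is at most $Nsp^2=\nu/10$.

Now consider cycles of length $\ell$ whose edges have at least two different positions. There are at most $r^\ell$ choices for the sequence of levels, which determines the positions, and $s^r$ choices for the first word. Going around the cycle, there are at most $s$ choices for the new letter at each edge. At the last edge of each position, the new letter is forced, since we must return to the first word. So there are at most $r^\ell s^{r+\ell-2}$ such cycles. The expected number of them in $H[U]$, over all $\ell<g$, is at most $gr^gs^{r-2}=10g\nu/r$.

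Delete from $U$ every vertex that shares its line with another vertex of $U$, and one vertex of each cycle of length less than $g$ with at least two positions. What is left induces a graph $G$ of girth at least $g$. By Markov's inequality, at most $\nu/2$ vertices are deleted with probability at least $3/4$. Also, $|U|\geq0.9\nu$ with probability $1-o(1)$. Together with Lemma \ref{lemma:sample}, this gives an outcome with
$$0.4\nu\leq|V(G)|\leq N\qquad\text{and}\qquad\frac{\alpha(G)}{|V(G)|}\leq8\rho.$$
For $r=\lfloor\log n/(2g\log\log n)\rfloor$, we have $N\leq n$ and $\rho=O_g(\log\log n/(\log n)^{1/2})$. Theorem \ref{thm:girth} now follows from Lemma \ref{lemma:pad}.

\section{Independent sets in graphs of girth 5}\label{sect:girth5}

This section contains the proof of Theorem \ref{thm:girth5}. Let $\mathcal{B}$ be a family of $n$ boxes in $\R^3$ whose intersection graph $G$ has girth at least $5$. Let
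$$D=\lceil(\log_2 2n)^{6/7}\rceil\qquad\text{and}\qquad J=\lceil(\log_2 2n)^{1/7}\rceil,$$
so that $2^{JD}\geq2n$ and $D\leq J^6$. After enlarging the boxes slightly and applying increasing maps to the axes, we may assume that on each axis the $2n$ endpoints of the sides are distinct integers in $[0,2^{JD}-1]$.

For $0\leq j\leq J$, a \emph{$j$-cell} on an axis is an interval $[aL,(a+1)L-1]$, where $L=2^{(J-j)D}$ and $a$ is an integer. The \emph{depth} of a side is the largest $j$ for which it lies in a $j$-cell, so $j<J$. The two distinct $(j+1)$-cells containing its endpoints are its left and right \emph{end cells}. The at most $J$ cells containing the whole side are its \emph{ancestors}.

\begin{lemma}\label{lemma:clean}
There is a subfamily $\mathcal{B}'\subset\mathcal{B}$ of size $\Omega(n)$ in which any two intersecting boxes $A,B$ have the following properties.
\begin{enumerate}
\setlength{\itemsep}{0pt}
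\item On one axis the side of $A$ contains the side of $B$, on another axis the side of $B$ contains the side of $A$, and on the third axis the sides are not nested.
\item On no axis do they have the same left end cell or the same right end cell.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe a bounded number of subgraphs of $G$, each of bounded chromatic number, and let $\mathcal{B}'$ be the largest color class in the product of their colorings.

First, join two boxes if one contains a corner of the other. As $G$ is triangle-free, a corner lies in at most one other box, so every subgraph of this graph has average degree at most $16$. Second, for each set $S$ of axes, write $A\prec_S B$ if the sides of $A$ lie inside those of $B$ on the axes of $S$, and contain those of $B$ on the other axes. This is a partial order whose chains are cliques of $G$, so its comparability graph is bipartite. Third, for each axis, join intersecting boxes with the same left end cell. All sides with a given left end cell contain the right endpoint of that cell. So this graph is a disjoint union of triangle-free intersection graphs of rectangles, and Lemma \ref{lemma:AG} applies. The same holds for right end cells.

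Property 2 is now immediate. If $A,B\in\mathcal{B}'$ intersect, then $B$ contains no corner of $A$, so on some axis the side of $A$ contains the side of $B$. The same holds with the roles exchanged. The sides on the remaining axis are not nested, since $A$ and $B$ are incomparable in every order $\prec_S$.
\end{proof}

Call an intersecting pair in $\mathcal{B}'$ \emph{dangerous} if its two non-nested sides have the same depth, and the twelve end cells of the two boxes are distinct. Here, cells on different axes count as distinct.

\begin{lemma}\label{lemma:dangerous}
There are $O(D|\mathcal{B}'|)$ dangerous pairs.
\end{lemma}

\begin{proof}
By symmetry, it is enough to count the pairs whose non-nested sides are on the third axis. These two sides have the same depth $j$ and intersect, so they lie in the same $j$-cell $C$. Fix $j$ and $C$, and let $\mathcal{C}$ be the family of boxes in $\mathcal{B}'$ whose third side has depth $j$ and lies in $C$. These families partition $\mathcal{B}'$, so it suffices to show that $\mathcal{C}$ contains $O(D|\mathcal{C}|)$ of the pairs.

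Number the $(j+1)$-cells in $C$ from left to right by $0,\dots,2^D-1$. A \emph{block} is a set of these cells whose numbers form a dyadic interval, so each cell lies in $D+1$ blocks. For $B\in\mathcal{C}$, partition the cells strictly between the two end cells of its third side into at most $2D$ blocks, called the \emph{pieces} of $B$. For a block $F$, let $\mathcal{A}_F$ be the set of boxes in $\mathcal{C}$ with an end cell in $F$, and let $\mathcal{B}_F$ be the set of boxes having $F$ as a piece. These two sets are disjoint, and $\sum_F(|\mathcal{A}_F|+|\mathcal{B}_F|)=O(D|\mathcal{C}|)$.

Project the boxes to the first two coordinates. Let $G_F$ be the bipartite graph in which $A\in\mathcal{A}_F$ is joined to $B\in\mathcal{B}_F$ if the bottom edge of the projection of $A$ meets the left edge of the projection of $B$. The third sides of such $A$ and $B$ always meet, so $G_F$ is a subgraph of $G$. Hence, $G_F$ has no $K_{2,2}$, and it has at most $27(|\mathcal{A}_F|+|\mathcal{B}_F|)$ edges by Lemma \ref{lemma:segments}.

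Finally, take one of the pairs to be counted, and name its boxes $A,B$ so that the first side of $A$ contains that of $B$. Then the second side of $B$ contains that of $A$, so the bottom edge of the projection of $A$ meets the left edge of the projection of $B$. On the third axis, an endpoint of $A$ lies in the side of $B$. The end cell containing it is not an end cell of $B$, so it belongs to a piece $F$ of $B$. Thus, $AB$ is an edge of $G_F$. Summing over $F$ finishes the proof.
\end{proof}

Let $0<\delta\leq1/12$ be a small absolute constant, and let $\rho=\delta/J$. Independently, color each cell on each axis red with probability $\rho$ and blue with probability $\rho$, and otherwise leave it uncolored. \emph{Select} a box of $\mathcal{B}'$ if, on every axis, its left end cell is red, its right end cell is blue, and all its ancestors are uncolored. Each box is selected with probability at least $\rho^6(1-2\rho)^{3J}\geq\rho^6/2$.

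We check that any two selected boxes that intersect form a dangerous pair. A left end cell of one cannot be a right end cell of the other, because of the colors. So the twelve end cells are distinct, by Lemma \ref{lemma:clean}. Suppose that their sides $I,I'$ on some axis have depths $j<j'$. The $(j+1)$-cell containing $I'$ is an ancestor of $I'$, so it is uncolored and is not an end cell of $I$. Then $I'$ meets $I$ but contains no endpoint of $I$, so $I'\subset I$. Therefore, the non-nested sides have the same depth.

Both boxes of a given dangerous pair are selected with probability at most $\rho^{12}$. Remove one box from each intersecting pair of selected boxes. By Lemma \ref{lemma:dangerous} and the inequality $D\rho^6\leq\delta^6$, the resulting independent set has expected size at least
$$\frac{\rho^6|\mathcal{B}'|}{2}-O(D\rho^{12}|\mathcal{B}'|)\geq\rho^6|\mathcal{B}'|\left(\frac12-O(\delta^6)\right).$$
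If $\delta$ is small enough, this is $\Omega(n/J^6)=\Omega(n/(\log n)^{6/7})$, which proves Theorem \ref{thm:girth5}.

\bigskip

\noindent
\textbf{Discussion.} For every fixed girth $g\geq5$, Theorems \ref{thm:girth} and \ref{thm:girth5} place the smallest possible independence number in $\R^3$ between $\Omega(n(\log n)^{-6/7})$ and $n(\log n)^{-1/2+o(1)}$. We do not know the correct exponent.

\end{document}
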